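\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{statement}[thm]{Statement}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand\bR{\mathbb{R}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\cA{\mathcal{A}}
\newcommand\cK{\mathcal{K}}
\newcommand\cL{\mathcal{L}}
\newcommand\Aloc{A_p^{\mathrm{loc}}}
\newcommand\trho{\widetilde{\rho}}
\newcommand\dd{\,\mathrm{d}}

\begin{document}

\title[Admissible weights in non-smooth domains]{The admissible weights for Poisson's and the heat equations in non-smooth domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an arbitrary open set $\Omega\subsetneq\bR^d$ and $1<p<\infty$, we find all weights $w$ for which the Dirichlet problems for the Poisson and heat equations are well posed, with the maximum principle, in weighted Sobolev spaces of Krylov type. This happens exactly when $\Omega$ admits Hardy's inequality, $w$ is a local Muckenhoupt weight, and its local average is comparable to
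$$
\big(\psi_1\psi_2^{1-p}\big)^\sigma,\qquad 0<\sigma<1,
$$
with $\psi_1,\psi_2$ positive and superharmonic. A theorem of Seo gives sufficiency when one factor is constant. We also prove an equivalent condition that is tested on one Whitney ball at a time. The results give the exact range of admissible powers of the boundary distance in every open set. Under an exterior cone condition alone, they give the Jerison--Kenig range in every dimension, and the optimal range for each aperture in the plane.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Omega\subsetneq\bR^d$, $d\geq2$, be a nonempty open set, and put $\rho=d(\cdot,\partial\Omega)$. We study the zero Dirichlet problems for
$$
\Delta u-\lambda u=f\qquad\text{and}\qquad u_t=\Delta u+f
$$
in spaces where $u$, $\rho Du$, $\rho^2D^2u$ and $\rho^2f$ belong to $L_p(w\rho^{-2}\dd x)$. Seo \cite[Theorem 1.5]{S} proved unique solvability under two hypotheses. The first is the Hardy inequality
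\begin{equation}\label{hardy}
\int_\Omega|f|^2\rho^{-2}\dd x\leq \mathrm C_0\int_\Omega|\nabla f|^2\dd x,\qquad f\in C_c^\infty(\Omega).
\end{equation}
The second is that $w=\psi^\sigma$, where $\psi$ is a superharmonic Harnack function and $1-p<\sigma<1$.

We replace these hypotheses by necessary and sufficient conditions. We then apply the conditions to $w=\rho^\theta$ in three settings:
\begin{enumerate}
\item arbitrary open sets;
\item domains with the exterior cone condition, or in the plane the exterior line segment condition;
\item simply connected planar domains.
\end{enumerate}

\subsection{Historical remarks and aims of this paper}\

\medskip\noindent\textbf{Remark on earlier results.}
Krylov \cite{Kr} showed that in a half space the weight $\rho^\theta$ works precisely for $1-p<\theta<1$. Kim \cite{Kim} treated small $|\theta|$ in bounded domains satisfying \eqref{hardy}, and Seo \cite{S} introduced superharmonic weights. The later papers \cite{S2,S3} use the same weights $\psi^\sigma$. Functional calculi on weighted spaces are known under boundary regularity assumptions and in cones \cite{LLRV,CLW}.

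Seo's theorem does not recover the results of Jerison and Kenig \cite{JK} for Lipschitz domains, as is noted in \cite[Section 1.3.3]{S}. For $d\geq3$, the interval of exponents for which \cite[Theorem 1.10]{S} gives solvability in $\mathring W^1_p$ shrinks to $\{2\}$ as the exterior cones become thin. The interval in \cite{JK} always contains $[3/2,3]$.

Barton, Mayboroda and Pacati \cite{BMP} obtained ranges of Jerison--Kenig type for general elliptic operators from the solvability of an $L_q$-Dirichlet problem. They assume a weak local John condition and an Ahlfors regular boundary; the latter excludes outward peaks when $d\geq3$. In bounded simply connected planar domains, Wei and Zinsmeister \cite{WZ} characterized the distance weights for the Bergman projection by two moments of the Riemann map. Theorem~\ref{power} below is a counterpart for the Poisson and heat equations in any open set.

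\medskip\noindent\textbf{Remark on the method of this paper.}
The form of our condition is modelled on Jones' factorization of $A_p$ weights \cite{J}, and we produce the factors by the iteration of Coifman, Jones and Rubio de Francia \cite{CJR}. See \cite{DLP} for a version for B\'ekoll\'e--Bonami weights. Pinchover \cite{P} proved $L_p$-bounds for Green operators with weights built from two positive solutions. The link between \eqref{hardy} and strict supersolutions is due to Ancona \cite{A}. Lemma~\ref{energy} extends \cite[Lemma 2.8]{S} to two factors. Local Muckenhoupt weights and their role in a priori estimates are studied in \cite{HSV,CD}.

Two further ingredients are needed. The first is a pointwise bound for the Green operator of any open set by a sum of rank one operators (Lemma~\ref{dom}). It amounts to cutting a Brownian path where it is farthest from the boundary, and it was suggested by Haagerup's inequality for free groups \cite{H}. The second is the classical fact that in a Lipschitz epigraph $\rho$ is comparable to a quotient of two positive harmonic functions \cite{CS}. A quotient is of no use with one superharmonic factor, but it fits a theorem with two.

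\subsection{Summary of the main result}

Fix $p\in(1,\infty)$ and put $p'=p/(p-1)$, $B_x=B(x,\rho(x)/2)$ and $\mathrm dm=\rho^{-2}\dd x$. The Lebesgue mean of $f$ over $B$ is written $(f)_B$.

\begin{defn}\
\begin{enumerate}
\item A \emph{weight} is a function $w:\Omega\to(0,\infty)$ such that $w$ and $w':=w^{1-p'}$ are locally integrable. We put $\overline w(x)=(w)_{B_x}$.
\item We write $w\in\Aloc$ if $(w)_B(w')_B^{p-1}$ is bounded over all balls $B=B(x,r)$ with $x\in\Omega$ and $r\leq\rho(x)/2$.
\item As in \cite{S}, a positive function $\psi$ is a \emph{Harnack function} if $\operatorname{ess\,sup}_{B_x}\psi\leq N\operatorname{ess\,inf}_{B_x}\psi$ with $N$ independent of $x$.
\end{enumerate}
\end{defn}

A Harnack weight belongs to $\Aloc$ and is comparable to $\overline w$.

\begin{defn}
For an integer $n\geq0$ and $\kappa\in\bR$, the space $W^n_{p,\kappa}(\Omega,w)$ is defined by
$$
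\|u\|^p_{W^n_{p,\kappa}(\Omega,w)}=\sum_{k=0}^n\int_\Omega|\rho^kD^ku|^pw\rho^\kappa\dd x .
$$
The space $W^{-n}_{p,\kappa}(\Omega,w)$ consists of the sums $\sum_{|\alpha|\leq n}D^\alpha f_\alpha$ with $\rho^{-|\alpha|}f_\alpha\in W^0_{p,\kappa}(\Omega,w)$, and carries the quotient norm. We abbreviate
$$
X=X_p(w)=L_p(w\dd m),\qquad X'=X_{p'}(w'),\qquad W^2=W^2_{p,-2}(\Omega,w).
$$
\end{defn}

Let $\mathrm M(\nu_1,\nu_2)$ be the set of symmetric matrices with eigenvalues in $[\nu_1,\nu_2]\subset(0,\infty)$. Throughout, $\cL=a^{ij}(t)D_{ij}$, where $a:\bR\to\mathrm M(\nu_1,\nu_2)$ is measurable.

\begin{statement}[$\Omega,p,w$]\
\begin{enumerate}
\item[{[Pois]}] If $\lambda\geq0$ and $\rho^2f\in X$, then $\Delta u-\lambda u=f$ has exactly one solution $u\in W^2$. It is nonnegative when $f\leq0$, and
$$
\|u\|_{W^2}+\lambda\|\rho^2u\|_X\leq N\|\rho^2f\|_X .
$$
\item[{[Para]}] If $-\infty<S<T\leq\infty$, $I=(S,T)$ and $\rho^2f\in L_p(I;X)$, then $u_t=\cL u+f$, $u(S)=0$ has exactly one solution $u\in L_p(I;W^2)$. It is nonnegative when $f\geq0$, and
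$$
\|u\|_{L_p(I;W^2)}+\|\rho^2u_t\|_{L_p(I;X)}\leq N\|\rho^2f\|_{L_p(I;X)} .
$$
\item[{[Heat]}] This is $\mathrm{[Para]}$ for $\cL=\Delta$.
\end{enumerate}
The equations are understood in the sense of distributions, and $N$ does not depend on $f$, $\lambda$ or $I$.
\end{statement}

For an open set $V$, let $G_V$ be the increasing limit of the Green operators of $-\Delta$ in smooth bounded open sets exhausting $V$. Its kernel may be infinite, and is extended by zero outside $V\times V$. Put $Kf=G_\Omega(\rho^{-2}f)$. For $z\in\Omega$ put
$$
\Omega_z=\{x\in\Omega:\rho(x)<4\rho(z)\},\qquad g_z=\rho(z)^{-2}\,G_{\Omega_z}1_{B_z},
$$
and for $x\in\Omega_z$ put
$$
b_z(x)=\Big(1+\frac{|x-z|}{\rho(z)}\Big)^{d+1}\Big(\log_2\frac{8\rho(z)}{\rho(x)}\Big)^2\geq1 .
$$

\begin{thm}\label{main}
For every open set $\Omega\subsetneq\bR^d$, every $p\in(1,\infty)$ and every weight $w$, the following are equivalent.
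\begin{enumerate}
\item $\mathrm{[Pois]}$ holds.
\item $\mathrm{[Heat]}$ holds.
\item $w\in\Aloc$, and $K$ is bounded on $X$.
\item $w\in\Aloc$, $\Omega$ admits \eqref{hardy}, and there are superharmonic Harnack functions $\psi_1,\psi_2$ and $\sigma\in(0,1)$ such that
\begin{equation}\label{fact}
\overline w\simeq\big(\psi_1\psi_2^{1-p}\big)^\sigma .
\end{equation}
\item $w\in\Aloc$, and
\begin{equation}\label{test}
\sup_{z\in\Omega}\ \rho(z)^{2-d}\Big(\int_{\Omega_z}(b_zg_z)^p\,\overline w\dd m\Big)^{1/p}\Big(\int_{\Omega_z}(b_zg_z)^{p'}\,\overline w^{\,1-p'}\dd m\Big)^{1/p'}<\infty .
\end{equation}
\end{enumerate}
\end{thm}

We call such a weight \emph{$p$-admissible}. For time-dependent coefficients there is a similar characterization, in which the factors may depend on time.

\begin{thm}\label{para}
Let $w$ be a Harnack weight.
\begin{enumerate}
\item $\mathrm{[Para]}$ holds for $\cL$ if and only if there are $c>0$ and positive functions $\phi_1,\phi_2\in\bigcap_{q<\infty}W^{1,2}_{q,\mathrm{loc}}(\bR\times\Omega)$ such that
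$$
(-\partial_t-\cL)\phi_1\geq c\rho^{-2}\phi_1,\qquad(\partial_t-\cL)\phi_2\geq c\rho^{-2}\phi_2,\qquad w\simeq\phi_1\phi_2^{1-p}.
$$
\item Suppose that \eqref{hardy} and \eqref{fact} hold, and that $\alpha^{ij}D_{ij}\psi_k\leq0$ for $k=1,2$ and all $\alpha\in\mathrm M(\nu_1,\nu_2)$. Then $\mathrm{[Para]}$ holds for every $\cL$.
\end{enumerate}
\end{thm}

\begin{corollary}\label{orders}
Let $w$ be a $p$-admissible Harnack weight, and let $n\in\bZ$. For $f\in W^n_{p,2p-2}(\Omega,w)$ and $\lambda\geq0$, the equation $\Delta u-\lambda u=f$ has a unique solution in $W^{n+2}_{p,-2}(\Omega,w)$. For $T\in(0,\infty]$ and
$$
f\in L_p\big((0,T);W^n_{p,2p-2}(\Omega,w)\big),\qquad u_0\in\big(W^{n+2}_{p,-2}(\Omega,w),W^n_{p,2p-2}(\Omega,w)\big)_{1/p,p},
$$
the problem $u_t=\Delta u+f$, $u(0)=u_0$ has a unique solution in $L_p((0,T);W^{n+2}_{p,-2}(\Omega,w))$. The solution operators are bounded uniformly in $\lambda$ and $T$. The parabolic assertion holds for $\cL$ whenever $\mathrm{[Para]}$ does.
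\end{corollary}

Taking $\psi_1=1$ or $\psi_2=1$ gives the solvability assertions in all three parts of \cite[Theorem 1.5]{S}.

\begin{remark}\
\begin{enumerate}
\item The sign conditions in [Pois] and [Para] are used to prove necessity. For $w=\rho^\theta$ the one in [Pois] is automatic (Theorem~\ref{power}). We do not know whether this is so for every weight.
\item With $w=1$, Theorem~\ref{main} characterizes \eqref{hardy} by testing single Whitney balls. The capacitary test on Whitney balls needs a quasiadditivity hypothesis in addition \cite{LS}.
\item The factor $b_z$ cannot be deleted. Let $\Omega=\bR^d\setminus\bZ^d$ with $d\geq5$. Then $g_z\lesssim(1+|\cdot-z|/\rho(z))^{2-d}$, and so $\int g_z^2\dd m\lesssim\rho(z)^{d-2}$. But \eqref{hardy} fails, because $\rho$ is bounded and $\bZ^d$ has zero capacity.
\end{enumerate}
\end{remark}

\subsection{Summary of applications}

Here $w=\rho^\theta$. The exponent called $\theta$ in \cite[Section 1.3]{S} is our $\theta-2$.

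\medskip\noindent\textbf{1.3.1. (Section~\ref{app1}) Arbitrary open sets.} Define
$$
\tau_\Omega(p)=\sup\Big\{\tau\in\bR:\ \sup_{z\in\Omega}\rho(z)^{2-d}\int_{\Omega_z}g_z^p\,\Big(\frac{\rho(z)}{\rho}\Big)^\tau\dd m<\infty\Big\}.
$$

\begin{thm}\label{power}
The weight $\rho^\theta$ is $p$-admissible if and only if $\Omega$ admits \eqref{hardy} and
$$
-\tau_\Omega(p)<\theta<(p-1)\,\tau_\Omega(p').
$$
Otherwise $\mathrm{[Pois]}$ fails even when its sign condition is omitted.
\end{thm}

\noindent\textbf{1.3.2. (Subsection~\ref{seccone}) Domains with exterior cone condition.}
The \emph{exterior $(\delta,R)$-cone condition} requires that each $\xi\in\partial\Omega$ have a unit vector $e$ with
$$
\{x\in B(\xi,R):(x-\xi)\cdot e\geq|x-\xi|\cos\delta\}\subset\Omega^c .
$$
We take $0<\delta<\pi/2$, and also allow $\delta=0$ if $d=2$. Let $\lambda_\delta\in(0,1)$ be the degree of the positive homogeneous harmonic function in the complement of the infinite cone that vanishes on its boundary. In the plane, $\lambda_\delta=\pi/(2\pi-2\delta)$. Put
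$$
t_\delta(p)=\begin{cases}\min\{p-1,\ \lambda_\delta p\}&\text{if }d=2,\\ \min\{p-1,\ 1+\lambda_\delta(p-2)\}&\text{if }d\geq3.\end{cases}
$$

\begin{thm}\label{cone}
Let $\Omega$ be a domain with the exterior $(\delta,R)$-cone condition, where $R=\infty$ if $\Omega$ is unbounded. Then $\rho^\theta$ is $p$-admissible whenever
\begin{equation}\label{range}
-t_\delta(p)<\theta<(p-1)\,t_\delta(p').
\end{equation}
If $d=2$, both endpoints are optimal for this class of domains, for every $\delta$ and $p$. If $d\geq3$, the lower endpoint is optimal for $p\leq2$ and the upper one for $p\geq2$; moreover, no $\theta$ with $|\theta|>\min\{1,p-1\}$ works for all $\delta$ and $\Omega$.
\end{thm}

The range in \cite{S,S2,S3} is $-\lambda_\delta(p-1)<\theta<\lambda_\delta$. For $p=2$ it reads $|\theta|<\lambda_\delta$, whereas \eqref{range} is the full half space range $|\theta|<1$, however thin the cones are. For $d\geq3$, $p\neq2$ and fixed $\delta$, we do not determine the best value of the remaining endpoint.

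If $\Omega$ is bounded and $\delta>0$, the choice $\theta=2-p$, $n=-1$ gives the unweighted spaces \cite[Remark 1.11]{S}. Hence $\Delta:\mathring W^1_p(\Omega)\to W^{-1}_p(\Omega)$ is an isomorphism for $p_\delta'<p<p_\delta$, where
$$
p_\delta=\frac2{1-\lambda_\delta}>4\quad(d=2),\qquad p_\delta=2+\frac1{1-\lambda_\delta}>3\quad(d\geq3).
$$
Thus the $\mathring W^1_p$ theorem of \cite{JK} and its analogue for the heat equation need no interior condition on $\Omega$.

\medskip\noindent\textbf{1.3.3. (Subsection~\ref{secsc}) Simply connected planar domains.}
Put $t(p)=2(\sqrt p-1)$ for $p\leq4$, and $t(p)=p/2$ for $p\geq4$.

\begin{corollary}\label{sc}
If $\Omega\subsetneq\bR^2$ is a simply connected domain, then $\rho^\theta$ is $p$-admissible for $-t(p)<\theta<(p-1)t(p')$. The lower endpoint is optimal for $p\geq4$, and the upper one for $p\leq4/3$.
\end{corollary}

This corollary rests on the proof of Brennan's conjecture \cite{O} and its strengthening \cite{BIPS}. The same exponents were obtained in \cite{WZ} for the energy of harmonic extensions in Jordan domains.

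\subsection{Plan for the paper and notation}

Section~\ref{key} proves the equivalence of (3), (4) and (5) in Theorem~\ref{main}. Sections~\ref{secpois} and \ref{secpara} treat the equations, and Sections~\ref{app1} and \ref{app2} contain the applications.

\medskip\noindent\textbf{Notations.}
\begin{itemize}
\item $N$ denotes a constant that may change from line to line. We write $A\lesssim B$ for $A\leq NB$, and $A\simeq B$ for $A\lesssim B\lesssim A$.
\item $U$ always denotes a smooth open set with compact closure in $\Omega$.
\item $\trho$ is a smooth function with $\trho\simeq\rho$ and $|D^k\trho|\lesssim\rho^{1-k}$.
\item Transposes are taken with respect to $\mathrm dm$, or $\mathrm dm\dd t$. Thus $X'$ is the dual of $X$, and $K^*=K$.
\item The \emph{Whitney cubes} are the maximal dyadic cubes $Q\subset\Omega$ with $16\operatorname{diam}Q\leq\inf_Q\rho$. They partition $\Omega$, and $\rho\simeq\operatorname{diam}Q$ on $Q$. The center of $Q$ is $z_Q$. A \emph{step function} is a function that is constant on each $Q$.
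\end{itemize}

\section{Key estimates for the Green operator}\label{key}

If $f\geq0$, $u=G_V(\rho^{-2}f)$ and $B(x,r)\subset V\subset\Omega$, the mean value formula gives
\begin{equation}\label{mean}
u(x)\leq(u)_{B(x,r)}+\frac1d\int_0^rs\,(\rho^{-2}f)_{B(x,s)}\dd s .
\end{equation}
We first use this to pass from general weights to Harnack weights.

\begin{lemma}\label{reduce}
Let $w\in\Aloc$. Then $\overline w$ is a Harnack function, and $K$ is bounded on $X_p(w)$ if and only if it is bounded on $X_p(\overline w)$.
\end{lemma}

\begin{proof}
For $0<r\leq1/2$ write $B^r_x=B(x,r\rho(x))$ and $A_rf(x)=(f)_{B^r_x}$. By H\"older's inequality,
\begin{equation}\label{ap}
(A_rf(x))^p\,w(B^r_x)\leq N\int_{B^r_x}f^pw\dd y,\qquad f\geq0 .
\end{equation}
If $y\in B^r_x$, then $\rho(x)\simeq\rho(y)$, and $B^r_x\cap B^r_y$ fills a fixed proportion of both balls. Applying \eqref{ap} to its indicator gives $w(B_x^r)\simeq w(B_y^r)$. In particular $\overline w$ is Harnack.

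The set $E_y=\{x:y\in B^r_x\}$ is covered by $N(d)$ balls $B^r_x$ with $x\in E_y$. So $w(E_y)\lesssim w(B^r_x)$ for every $x\in E_y$. By \eqref{ap} and Fubini's theorem, the operators $A_r$ are uniformly bounded on $X_p(w)$. Hence $L=\int_0^{1/2}rA_r\dd r$ is bounded on $X_p(w)$, and likewise on $X_p(\overline w)$.

Since $w(B_x)\simeq\overline w(B_x)$, the same argument shows that $A=A_{1/2}$ maps each of these two spaces boundedly into the other. Also $w'\in A_{p'}^{\mathrm{loc}}$ and $\overline{w'}\simeq\overline w^{\,1-p'}$. By duality, $L^*$ and $A^*$ have the same mapping properties as $L$ and $A$.

By \eqref{mean}, $K\leq NL+AK$ on nonnegative functions. Transposing gives $K\leq NL^*+KA^*$. Therefore $K\leq NL+NAL^*+AKA^*$, which proves both implications.
\end{proof}

The next estimate allows two superharmonic factors.

\begin{lemma}\label{energy}
Assume \eqref{hardy}. Let $\cA=\alpha^{ij}D_{ij}$ with $\alpha\in\mathrm M(\nu_1,\nu_2)$. Let $\psi_1,\psi_2\in L_{1,\mathrm{loc}}(\Omega)$ be positive, locally bounded away from zero, and satisfy $\cA\psi_k\leq0$. Put $w=(\psi_1\psi_2^{1-p})^\sigma$ with $0<\sigma<1$. If $u\in\bigcap_{q<\infty}W^2_q(U)$ vanishes on $\partial U$, then
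$$
\int_U|u|^pw\dd m\leq N(p,\sigma,\nu_1,\mathrm C_0)\int_U(-\cA u)\,|u|^{p-2}u\,w\dd x .
$$
\end{lemma}

\begin{proof}
Mollification preserves $\cA\psi_k\leq0$ near $\overline U$, and the resulting weights converge to $w$ in $L_{1/\sigma}(U)$. So we may assume that $\psi_k$ is smooth. Then $\phi_k=\psi_k^\sigma$ satisfies
\begin{equation}\label{gain}
-\cA\phi_k\geq\nu_1\sigma(1-\sigma)\,\phi_k|\nabla\log\psi_k|^2 .
\end{equation}
Put $v=u/\phi_2$ and $F(v)=(v^2+\epsilon^2)^{p/2}-\epsilon^p$. A direct computation gives
$$
\cA(\phi_2F(v))=F'(v)\cA u+\big(F(v)-vF'(v)\big)\cA\phi_2+\phi_2F''(v)\alpha^{ij}D_ivD_jv .
$$
The function $\phi_2F(v)$ and its gradient vanish on $\partial U$. Multiplying by $\phi_1$ and integrating by parts twice, we obtain
\begin{equation}\label{ident}
\int_U(-\cA u)F'(v)\phi_1\dd x=I_\epsilon+J_\epsilon,
\end{equation}
where
\begin{align*}
I_\epsilon&=\int_U\phi_1\phi_2F''(v)\alpha^{ij}D_ivD_jv\dd x\geq0,\\
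J_\epsilon&=\int_U\Big[F(v)\phi_2(-\cA\phi_1)+\big(vF'(v)-F(v)\big)\phi_1(-\cA\phi_2)\Big]\dd x .
\end{align*}
Let $P=|\nabla\log\psi_1|^2+|\nabla\log\psi_2|^2$. Since $|v|^p\phi_1\phi_2=|u|^pw$, \eqref{gain} gives $\lim_{\epsilon\to0}J_\epsilon\gtrsim\int_U|u|^pwP\dd x$.

Now apply \eqref{hardy} to the Lipschitz function
$$
Z=\big((v^2+\epsilon^2)^{p/4}-\epsilon^{p/2}\big)(\phi_1\phi_2)^{1/2}1_U .
$$
Since $F''(v)\geq p(p-1)v^2(v^2+\epsilon^2)^{p/2-2}$, we get
$$
\int_UZ^2\dd m\lesssim I_\epsilon+\int_U(v^2+\epsilon^2)^{p/2}\phi_1\phi_2P\dd x .
$$
Let $\epsilon\to0$ and use \eqref{ident}, noting that $F'(v)\phi_1\to p|u|^{p-2}uw$.
\end{proof}

\begin{corollary}\label{suff}
Assume \eqref{hardy}, let $\psi_1,\psi_2$ be positive superharmonic functions, and let $0<\sigma<1$. Then $w=(\psi_1\psi_2^{1-p})^\sigma$ belongs to $\Aloc$, and the norm of $K$ on $X_p(w)$ is at most $N(p,\sigma,\mathrm C_0)$.
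\end{corollary}

\begin{proof}
The first assertion follows from the weak Harnack inequality $(\psi_k)_B\lesssim\inf_B\psi_k$. For $0\leq f\in C_c^\infty(\Omega)$, Lemma~\ref{energy} and H\"older's inequality give $\|G_U(\rho^{-2}f)\|_X\leq N\|f\|_X$. Let $U\uparrow\Omega$, and pass to general $f\geq0$ by density and Fatou's lemma.
\end{proof}

No Harnack condition on $\psi_k$ was used here. The following lemma needs no hypothesis on $\Omega$.

\begin{lemma}\label{dom}
For every step function $f\geq0$,
$$
Kf\leq N(d)\sum_Qc_Q\,g_{z_Q},\qquad\text{where}\quad c_Q=\rho(z_Q)^{2-d}\int_\Omega g_{z_Q}f\dd m .
$$
\end{lemma}

\begin{proof}
Fix $U$, and for $j\in\bZ$ put
$$
V_j=U\cap\{\rho<2^j\},\qquad S_j=V_{j+1}\setminus V_j,\qquad u_j=G_{V_j}(\rho^{-2}f),\qquad h_j=\sum_{Q\cap S_j\neq\emptyset}c_Qg_{z_Q}.
$$
Then $G_U(\rho^{-2}f)=\sum_j(u_{j+1}-u_j)$, and the sum is finite. Each $Q$ meets at most two of the sets $S_j$. So it suffices to prove
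\begin{equation}\label{layer}
u_{j+1}-u_j\leq Nh_j\quad\text{in }V_{j+1},
\end{equation}
and then to let $U\uparrow\Omega$.

\textbf{Step 1.} Let $x\in Q\cap S_j$ and $z=z_Q$. Since $\rho(z)\geq\frac{16}{17}2^j$, we have $V_{j+1}\subset\Omega_z$. Hence $u_{j+1}\leq v:=G_{\Omega_z}(\rho^{-2}f)$. Every Whitney cube meeting $B(x,\rho(x)/8)$ lies in $B_z$, so $f\lesssim(f)_{B_z}$ on that ball. By \eqref{mean},
$$
v(x)\lesssim(v)_{B_z}+(f)_{B_z}.
$$
The symmetry of $G_{\Omega_z}$ gives $(v)_{B_z}=N(d)c_Q$. Since $B(z,\rho(z))\subset\Omega_z$, we have $g_z\gtrsim1$ on $B_z$, and so $(f)_{B_z}\lesssim c_Q$. Thus $u_{j+1}(x)\lesssim c_Q\lesssim c_Qg_z(x)$. This proves that $u_{j+1}\leq Nh_j$ on $S_j$.

\textbf{Step 2.} The function $u_{j+1}-u_j$ is harmonic in $V_j$. It is at most $u_{j+1}$, which is continuous in $V_{j+1}$. It tends to zero at $\partial U$, because $u_{j+1}\leq G_U(\rho^{-2}f)$. By Step 1, each $\Omega_{z_Q}$ occurring in $h_j$ contains $V_{j+1}$. So $h_j$ is superharmonic or identically infinite on each component of $V_{j+1}$. Since $\partial V_j\subset\partial U\cup S_j$, Step 1 and the maximum principle give \eqref{layer}.
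\end{proof}

We recall Schur's test and its converse. The proof of the converse is that of \cite{CJR}.

\begin{lemma}\label{schur}
Let $T$ be an operator with a nonnegative kernel on a $\sigma$-finite measure space $(Y,\mu)$, and let $0<w<\infty$. Then $T$ is bounded on $L_p(w\dd\mu)$ if and only if there are $N$ and positive finite functions $u_1,u_2$ such that
$$
w=u_1u_2^{1-p},\qquad T^*u_1\leq Nu_1,\qquad Tu_2\leq Nu_2 .
$$
In that case the norm of $T$ is at most $N$.
\end{lemma}

\begin{proof}
For sufficiency, integrate $(Tf)^p\leq(Tu_2)^{p-1}T(f^pu_2^{1-p})$ against $w\dd\mu$.

Conversely, if $T$ is bounded, then $T^*$ is bounded on $L_{p'}(w^{1-p'}\dd\mu)$. So the sublinear operator
$$
Sh=\big(w^{-1/p}T^*(h^pw^{1/p})\big)^{1/p}+\big(w^{1/p}T(h^{p'}w^{-1/p})\big)^{1/p'},\qquad h\geq0,
$$
is bounded on $L_{pp'}(\mu)$, say by $M>0$. Take $0<h_0\in L_{pp'}(\mu)$ and put $h=\sum_{n\geq0}(2M)^{-n}S^nh_0$. Then $Sh\leq2Mh$. The functions $u_1=h^pw^{1/p}$ and $u_2=h^{p'}w^{-1/p}$ have the required properties.
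\end{proof}

\begin{thm}\label{green}
Conditions (3), (4) and (5) of Theorem~\ref{main} are equivalent. Put $e_z(x)=e^{|x-z|/\rho(z)}\rho(z)/\rho(x)$. If the conditions hold, there are $\epsilon,N>0$ such that for all $z\in\Omega$,
\begin{equation}\label{decay}
\int_{\Omega_z}(e_z^\epsilon g_z)^p\frac{\overline w}{\overline w(z)}\dd m+\int_{\Omega_z}(e_z^\epsilon g_z)^{p'}\Big(\frac{\overline w}{\overline w(z)}\Big)^{1-p'}\dd m\leq N\rho(z)^{d-2}.
\end{equation}
\end{thm}

\begin{proof}
By Lemma~\ref{reduce}, we may assume that $w$ is a Harnack step function. Corollary~\ref{suff} shows that (4) implies (3). Clearly (3) implies
\begin{equation}\label{step}
\|Kf\|_X\leq N\|f\|_X\quad\text{for all step functions }f\geq0 .
\end{equation}
We show that \eqref{step} implies (4), \eqref{decay} and (5), and that (5) implies \eqref{step}.

\textbf{Step 1. Two supersolutions.} Assume \eqref{step}, and let $E$ be the operator that takes $m$-averages on Whitney cubes. On step functions $EK$ is symmetric and bounded. Lemma~\ref{schur} gives positive step functions $u_1,u_2$ with $w=u_1u_2^{1-p}$ and $EKu_k\leq Nu_k$.

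If $Q$ and $Q'$ meet $B_x$, both lie in $B(x,\frac35\rho(x))$. Comparison with the Green function of $B(x,\rho(x))$ gives $K1_{Q'}\gtrsim1$ on $Q$. It follows that $u_k$ is Harnack, and that $\phi_k:=Ku_k\gtrsim u_k$. Conversely, \eqref{mean} and $E\phi_k\leq Nu_k$ give $\phi_k\lesssim u_k$. Since $-\Delta\phi_k=\rho^{-2}u_k$, interior estimates show that $\phi_k\in W^2_{q,\mathrm{loc}}$ for all $q<\infty$, and that
\begin{equation}\label{barrier}
-\Delta\phi_k\geq c\rho^{-2}\phi_k,\qquad|\nabla\phi_k|\leq N\rho^{-1}\phi_k,\qquad w\simeq\phi_1\phi_2^{1-p}.
\end{equation}

\textbf{Step 2. Condition (4).} For $f\in C_c^\infty(\Omega)$,
$$
0\leq\int|\nabla f-f\nabla\log\phi_1|^2\dd x=\int\Big(|\nabla f|^2+\frac{\Delta\phi_1}{\phi_1}f^2\Big)\dd x .
$$
With \eqref{barrier}, this gives \eqref{hardy}. For small $\gamma>0$, \eqref{barrier} also gives
$$
\Delta(\phi_k^{1+\gamma})=(1+\gamma)\phi_k^\gamma\big(\Delta\phi_k+\gamma|\nabla\phi_k|^2/\phi_k\big)\leq0 .
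$$
So \eqref{fact} holds with $\psi_k=\phi_k^{1+\gamma}$ and $\sigma=1/(1+\gamma)$.

\textbf{Step 3. Condition (5).} Put
$$
\varphi(x)=\big(1+|x-z|^2/\rho(z)^2\big)^{1/2}+\log\big(\rho(z)/\trho(x)\big).
$$
On $\Omega_z$ we have $e^\varphi\simeq e_z$ and $\rho|\nabla\varphi|+\rho^2|\Delta\varphi|\leq N(d)$. By \eqref{barrier}, there is $\epsilon>0$, independent of $z$, such that $\widetilde\phi_1=e^{p\epsilon\varphi}\phi_1$ satisfies $-\Delta\widetilde\phi_1\geq\frac c2\rho^{-2}\widetilde\phi_1$ in $\Omega_z$.

Let $K_zf=G_{\Omega_z}(\rho^{-2}f)$. The maximum principle gives $K_z\widetilde\phi_1\lesssim\widetilde\phi_1$ and $K_z\phi_2\lesssim\phi_2$. By Lemma~\ref{schur}, $K_z$ is bounded on $L_p(\Omega_z,e_z^{p\epsilon}w\dd m)$, uniformly in $z$. Applying it to $\rho^2\rho(z)^{-2}1_{B_z}$ bounds the first term of \eqref{decay}. The second term is bounded in the same way, since $w'\simeq\phi_2\phi_1^{1-p'}$. As $b_z\lesssim e_z^\epsilon$ on $\Omega_z$, \eqref{test} follows.

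\textbf{Step 4. Condition (5) implies \eqref{step}.} For every $x\in\Omega$,
\begin{equation}\label{overlap}
\sum_{Q:\,x\in\Omega_{z_Q}}b_{z_Q}(x)^{-1}\leq N(d).
\end{equation}
Indeed, for each integer $k\geq1$, the cubes with $2^k<8\rho(z_Q)/\rho(x)\leq2^{k+1}$ are disjoint and of comparable size. They contribute at most $Nk^{-2}\sum_{n\in\bZ^d}(1+|n|)^{-d-1}$.

Write $\chi_Q=b_{z_Q}^{-1}1_{\Omega_{z_Q}}\leq1$. Let $f\geq0$ be a step function, and let $0\leq h\in X'$. By Lemma~\ref{dom}, H\"older's inequality, \eqref{test} and \eqref{overlap},
\begin{align*}
\int hKf\dd m&\lesssim\sum_Q\rho(z_Q)^{2-d}\int g_{z_Q}f\dd m\int g_{z_Q}h\dd m\\
&\lesssim\sum_Q\|\chi_Qf\|_X\|\chi_Qh\|_{X'}\lesssim\|f\|_X\|h\|_{X'} .\qedhere
\end{align*}
\end{proof}

\section{Weighted Sobolev spaces and solvability of the Poisson equation}\label{secpois}

Derivatives are estimated by localization, as in \cite{Kr,S}.

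\begin{lemma}[Higher order estimates]\label{interior}
Let $w\in\Aloc$.
\begin{enumerate}
\item If $u,\rho^2f\in X$ and $\Delta u-\lambda u=f$, then $\|u\|_{W^2}\leq N(\|u\|_X+\|\rho^2f\|_X)$, with $N$ independent of $\lambda\geq0$.
\item If $u,\rho^2f\in L_p(\bR;X)$ and $u_t=\cL u+f$ in $\bR\times\Omega$, the same estimate holds with the norms of $L_p(\bR;W^2)$ and $L_p(\bR;X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q$ be a Whitney cube of side $r$. The weight $w$ satisfies the $A_p$ condition on the subcubes of $3Q$. By even reflections, its restriction to $3Q$ extends to an $A_p(\bR^d)$ weight whose constant is independent of $Q$.

For such weights the whole space estimates
$$
\|D^2v\|\lesssim\|\Delta v-\lambda v\|,\qquad\|D^2v\|\lesssim\|v_t-\cL v\|
$$
hold in $L_p(w\dd x)$ and $L_p(w\dd x\dd t)$, respectively \cite{DK2}. The usual argument with nested cut-off functions in $x$ and the interpolation inequality then gives
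$$
r\|Du\|_{L_p(Q,w)}+r^2\|D^2u\|_{L_p(Q,w)}\lesssim\|u\|_{L_p(2Q,w)}+r^2\|f\|_{L_p(2Q,w)},
$$
and its analogue on $\bR\times Q$. This is applied first to mollifications of $u$ in $x$. Mollification commutes with the equations and converges in these norms, so the estimate holds for $u$. Now sum over $Q$.
\end{proof}

For uniqueness we use $\eta_n(x)=\chi(n\trho(x))\zeta(x/n)$. Here $\chi$ is smooth, vanishes near $0$ and equals $1$ on $[1,\infty)$, while $\zeta\in C_c^\infty(\bR^d)$ equals $1$ near $0$. Both take values in $[0,1]$. Then $\eta_n\in C_c^\infty(\Omega)$, $|D^k\eta_n|\leq N_k\rho^{-k}$, and $\eta_n=1$ on any given compact set for large $n$.

\begin{prop}\label{pois}
$\mathrm{[Pois]}$ holds if and only if $w\in\Aloc$ and $K$ is bounded on $X$. In that case the solution for $\lambda=0$ is $-G_\Omega f$.
\end{prop}

\begin{proof}
Let $G_U^\lambda$ be the Dirichlet Green operator of $\lambda-\Delta$ in $U$, and let $G^\lambda$ be its limit as $U\uparrow\Omega$. Then $0\leq G^\lambda\leq G_\Omega$.

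\textbf{Sufficiency.} The function $u=-G^\lambda f$ satisfies $|u|\leq K(\rho^2|f|)$ and has the required sign. It solves the equation when $f\in C_c^\infty(\Omega)$, and hence in general by density. Lemma~\ref{interior} bounds $\|u\|_{W^2}$, and the equation then bounds $\lambda\|\rho^2u\|_X$.

For $v\in C_c^\infty(\Omega)$ we have $v=G^\lambda(\lambda-\Delta)v$, and so $\|v\|_X\leq N\|\rho^2(\lambda-\Delta)v\|_X$. By mollification, this holds for all compactly supported $v\in W^2$. If $u\in W^2$ and $\Delta u=\lambda u$, we obtain
$$
\|\eta_nu\|_X\leq N\|\rho^2(2\nabla\eta_n\cdot\nabla u+u\Delta\eta_n)\|_X\to0 .
$$
Thus $u=0$.

\textbf{Necessity.} Let $f\geq0$ be bounded with compact support, and let $u\geq0$ be the solution of $\lambda u-\Delta u=f$. By local regularity and the maximum principle, $u\geq G^\lambda_Uf$ for every $U$. Taking $\lambda=0$ shows that $K$ is bounded.

Next let $B=B(x,r)$ with $r\leq\rho(x)/2$. Take $\lambda=r^{-2}$, $U=B(x,3r/2)$ and $f=\min\{w',n\}1_B$. By scaling, $\lambda u\gtrsim(f)_B$ on $B$. The bound for $\lambda\|\rho^2u\|_X$ therefore gives
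$$
(f)_B^p\,w(B)\lesssim\int_Bf^pw\dd x\leq\int_Bf\dd x .
$$
Letting $n\to\infty$ proves that $w\in\Aloc$.
\end{proof}

\section{Parabolic equations}\label{secpara}

Let $f$ be bounded with compact support in $\bR\times\Omega$. Denote by $\cK_Uf$ the solution of $u_t=\cL u+\rho^{-2}f$ in $\bR\times U$ that vanishes on $\bR\times\partial U$ and for large negative $t$. On bounded time intervals it belongs to $W^{1,2}_q$ for all $q<\infty$ \cite{DK1}. The kernels of the operators $\cK_U$ are nonnegative and increase with $U$. Let $\cK$ be their limit as $U\uparrow\Omega$.

Since its coefficients do not depend on $x$, $\cL$ is also in divergence form. So $\cK^*$ is the corresponding operator for $-\partial_t-\cL$. We may also use the interior Gaussian lower bound for the Dirichlet kernel of a ball, and the local maximum estimate \cite{Ar}.

\begin{prop}\label{parK}
$\mathrm{[Para]}$ holds if and only if $w\in\Aloc$ and $\cK$ is bounded on $L_p(\bR;X)$.
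\end{prop}

\begin{proof}
\textbf{Sufficiency.} The function $u=\cK(\rho^2f1_I)$ vanishes for $t<S$ and has the required sign. By density it solves the equation, and Lemma~\ref{interior} gives the estimate.

For uniqueness we may assume $T<\infty$. Let $u$ solve the homogeneous problem, and let $v$ be a mollification in $x$ of $\eta_nu$. For large $U$, the function $v$ belongs to $W^{1,2}_p(I\times U)$ and has zero initial and lateral values. Hence $v=\cK_U(\rho^2(v_t-\cL v)1_I)$ on $I$, and
$$
\|v\|_{L_p(I;X)}\leq N\|\rho^2(v_t-\cL v)\|_{L_p(I;X)}.
$$
Removing the mollification and letting $n\to\infty$ gives $u=0$, as in Proposition~\ref{pois}.

\textbf{Necessity.} Let $f\geq0$ be bounded with compact support, and extend the solution $u\geq0$ by zero for $t<S$. Interior estimates, applied to its mollifications in $x$, show that $u$ is locally in $W^{1,2}_q$ for all $q<\infty$. The maximum principle gives $u\geq\cK_U(\rho^2f1_I)$ on $I$. Since $I$ and $U$ are arbitrary, $\cK$ is bounded.

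Now take $I=(0,r^2)$, with $B$ and the time-independent function $f$ as in the proof of Proposition~\ref{pois}. The kernel lower bound gives $u\gtrsim r^2(f)_B$ on $(r^2/2,r^2)\times B$. On the other hand,
$$
\|\rho^2u\|_{L_p(I;X)}\leq r^2\|\rho^2u_t\|_{L_p(I;X)}\lesssim r^2\|\rho^2f\|_{L_p(I;X)} .
$$
Hence $(f)_B^p\,w(B)\lesssim\int_Bf^pw\dd x$, and $w\in\Aloc$ as before.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{green} and Propositions~\ref{pois} and \ref{parK}, it remains to show that, for $\cL=\Delta$, $\cK$ is bounded if and only if $K$ is. Let $P_s$ be the Dirichlet heat semigroup of $\Omega$. Then
$$
\cK f(t)=\int_0^\infty P_s\big(\rho^{-2}f(t-s)\big)\dd s,\qquad G_\Omega=\int_0^\infty P_s\dd s .
$$
Put $F(y)=\|f(\cdot,y)\|_{L_p(\bR)}$. Minkowski's inequality gives $\|\cK f(\cdot,x)\|_{L_p(\bR)}\leq KF(x)$, and so $\|\cK\|\leq\|K\|$. Conversely, applying $\cK$ to $1_{(0,T)}(t)f(x)$ with $f\geq0$ gives
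$$
\frac1T\int_0^T\Big\|\int_0^tP_s(\rho^{-2}f)\dd s\Big\|_X^p\dd t\leq\|\cK\|^p\|f\|_X^p .
$$
The left side increases to $\|Kf\|_X^p$ as $T\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{para}]
By Proposition~\ref{parK}, we may replace [Para] by the boundedness of $\cK$.

(1) If $\phi_1,\phi_2$ exist, the maximum principle gives $\cK^*\phi_1\leq c^{-1}\phi_1$ and $\cK\phi_2\leq c^{-1}\phi_2$. So $\cK$ is bounded by Lemma~\ref{schur}.

Conversely, let $\cK$ be bounded. We may assume that $w$ is a step function. Partition $\bR\times\Omega$ into the cells $[kr^2,(k+1)r^2)\times Q$, where $k\in\bZ$ and $r$ is the side of $Q$. Let $E$ take averages on cells with respect to $\mathrm dm\dd t$. Lemma~\ref{schur} gives positive functions $u_1,u_2$, constant on cells, such that
$$
w=u_1u_2^{1-p},\qquad E\cK^*u_1\leq Nu_1,\qquad E\cK u_2\leq Nu_2 .
$$
Let $C$ and $C'$ be touching cells, where $C'$ ends no earlier than $C$. The kernel lower bound gives $E\cK1_C\gtrsim1$ on $C'$, and $E\cK^*1_{C'}\gtrsim1$ on $C$. Hence
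$$
u_2(C)\lesssim u_2(C'),\qquad u_1(C')\lesssim u_1(C).
$$
Since $u_1=wu_2^{p-1}$ and $w$ is Harnack, the reverse inequalities also hold. So each $u_k$ is comparable to a constant on every cylinder $(t-\rho(x)^2,t+\rho(x)^2)\times B_x$.

The function $\phi_2=\cK u_2$ is locally integrable and solves $(\partial_t-\cL)\phi_2=\rho^{-2}u_2$, so it has the stated regularity. The kernel lower bound gives $\phi_2\gtrsim u_2$. The local maximum estimate and $E\phi_2\leq Nu_2$ give $\phi_2\lesssim u_2$. The same argument with time reversed applies to $\phi_1=\cK^*u_1$.

(2) We may assume that $w=(\psi_1\psi_2^{1-p})^\sigma$. Apply Lemma~\ref{energy} to $u=\cK_Uf$ at almost every time, and integrate over $(-\infty,T)$. The integral of $u_t|u|^{p-2}uw$ is nonnegative, so
$$
\int_{-\infty}^T\int_U|u|^pw\dd m\dd t\leq N\int_{-\infty}^T\int_U|f||u|^{p-1}w\dd m\dd t .
$$
Use H\"older's inequality, and let $T\to\infty$ and $U\uparrow\Omega$.
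\end{proof}

\begin{proof}[Proof of Corollary~\ref{orders}]
We use three facts from \cite{S}. They hold for every open set and every Harnack weight; the function $\Psi$ there is a regularization of $w^{-1/p}$.

First, unique solvability with the estimate at one order $n$ implies the same at every order \cite[Lemma 3.23]{S}. Second, the same is true for the parabolic problem with initial data \cite[Lemma 4.16]{S}. Third, every $u_0$ in the interpolation space for $n=0$ equals $v(0)$ for some $v\in L_p(\bR_+;W^2)$ with $\rho^2v_t\in L_p(\bR_+;X)$, and both norms are controlled by that of $u_0$ \cite[Remark 4.8]{S}.

Subtracting $v$ reduces the parabolic case $n=0$ to [Para], and the elliptic case $n=0$ is [Pois]. The first two facts complete the proof.
\end{proof}

\section{Application I - Powers of the distance function}\label{app1}

Since $K^*=K$, the weight $\rho^\theta$ is $p$-admissible if and only if $\rho^{-\theta/(p-1)}$ is $p'$-admissible.

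\begin{proof}[Proof of Theorem~\ref{power}]
\textbf{Step 1. The range.} Write $s=\rho(z)/\rho$, so that $1/4<s\leq e_z$ on $\Omega_z$. If $\rho^\theta$ is admissible, then \eqref{hardy} holds. Moreover, \eqref{decay} gives
$$
\tau_\Omega(p)\geq-\theta+p\epsilon,\qquad\tau_\Omega(p')\geq\theta/(p-1)+p'\epsilon .
$$

Conversely, assume \eqref{hardy}, and let $\theta$ lie in the stated interval. The weight $1$ is admissible, so \eqref{decay} holds for it and $\tau_\Omega(p)>0$. Choose $\tau$ with $\max\{-\theta,0\}<\tau<\tau_\Omega(p)$. By Young's inequality, for some $M$,
$$
s^{-\theta}b_z^p\lesssim s^\tau+b_z^M\lesssim s^\tau+e_z^{p\epsilon}\quad\text{on }\Omega_z .
$$
Therefore $\int(b_zg_z)^p\rho^\theta\dd m\lesssim\rho(z)^{\theta+d-2}$. The same argument applies with $(p,\theta)$ replaced by $(p',-\theta/(p-1))$. Together the two bounds give \eqref{test}.

\textbf{Step 2. A positivity property.} Let $1<q<\infty$, $\vartheta\leq0$, $\lambda>0$ and $0\leq f\in C_c^\infty(\Omega)$. We claim that every solution $u\in X_q(\rho^\vartheta)$ of $\lambda u-\Delta u=f$ is nonnegative, and hence at least $G^\lambda f$.

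By convexity, $v=(\max\{-u,0\})^q$ satisfies $\Delta v\geq q\lambda v$ in distributions. Let $\omega=\exp(-\gamma\sqrt{1+|x|^2})$, with $\gamma>0$ so small that $\Delta\omega\leq\lambda\omega$. Since $\rho\lesssim1+|x|$, the function $v\omega$ is integrable. Testing with $\eta_n\omega$ gives
$$
(q-1)\lambda\int v\,\eta_n\omega\dd x\lesssim\int_{\{\rho\leq N/n\}}v\dd m+\frac1n\int v\omega\dd x .
$$
The right side tends to zero because $\vartheta\leq0$. So $v=0$.

\textbf{Step 3.} Assume [Pois] for $\rho^\theta$ without the sign condition, and let $f$ and $\lambda$ be as in Step 2. If $\theta\leq0$, Step 2 gives $\|G^\lambda f\|_X\leq N\|\rho^2f\|_X$.

If $\theta>0$, let $R:X\to X$ send $h$ to the solution of $\lambda u-\Delta u=\rho^{-2}h$. By uniqueness, $R(\rho^2(\lambda-\Delta)\zeta)=\zeta$ for $\zeta\in C_c^\infty(\Omega)$. Hence $u=R^*(\rho^2f)\in X'$ solves $\lambda u-\Delta u=f$, and Step 2 gives $\|G^\lambda f\|_{X'}\leq N\|\rho^2f\|_{X'}$.

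In both cases, letting $\lambda\to0$ shows that $K$ is bounded on $X$. So $\rho^\theta$ is admissible.
\end{proof}

\section{Application II - Domains with fat exterior}\label{app2}

\subsection{Exterior cone condition and exterior line segment condition}\label{seccone}

We use two known results.

\begin{enumerate}
\item[(a)] Under the hypotheses of Theorem~\ref{cone}, \eqref{hardy} holds, and for each $\beta\in(0,\lambda_\delta)$ there is a superharmonic function $s\simeq\rho^\beta$ \cite[Remark 5.11, Theorems 5.12 and 6.5]{S}. For $R=\infty$ the constants depend only on $d$, $\delta$ and $\beta$, so in that case $\Omega$ need not be connected.
\item[(b)] The region $D$ above the graph of a Lipschitz function on $\bR^{d-1}$ carries a positive harmonic function $h$ that vanishes on $\partial D$. It satisfies $D_dh\simeq h/d(\cdot,\partial D)$, with constants depending only on $d$ and the Lipschitz constant. This is the local estimate of \cite[Chapter 11]{CS}, applied at every scale.
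\end{enumerate}

In the plane we replace (b) by a bound on the argument of the derivative of a conformal map. For Lipschitz graphs this device appears in \cite{Ke}.

\begin{lemma}\label{geom}
Let $\Omega$ be an open set with the exterior $(\delta,\infty)$-cone condition. Let $q=1$ if $d\geq3$, and let $0<q<\pi/(\pi-2\delta)$ if $d=2$. There is $J$ with the following property. For every nonempty finite set $E\subset\partial\Omega$, there are at most $J$ domains $D_j\supset\Omega$ with $E\subset\bigcup_jD_j^c$, and positive harmonic functions $h_j,k_j$ on $D_j$, such that
$$
k_j\simeq(h_j/\rho_j)^q,\qquad\text{where}\quad\rho_j=d(\cdot,\partial D_j).
$$
The number $J$ and the constants depend only on $d$, $\delta$ and $q$.
\end{lemma}

\begin{proof}
Fix $\eta\in(0,\pi/8)$. We require $\eta<\delta$ if $\delta>0$, and $q(\pi/2-\delta+\eta)<\pi/2$ if $d=2$. Choose unit vectors $e_1,\dots,e_J$ such that every direction is within angle $\eta$ of one of them. Split $E$ into sets $E_j$ according to the axes of the exterior cones, and discard the empty sets. Fix $j$, and rotate so that $e_j$ points downward.

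\textbf{Case 1. $\delta>0$.} The closed downward cones of half-aperture $\delta-\eta$ with vertices in $E_j$ lie in $\Omega^c$. Let $D_j$ be the complement of their union. It is the region above a graph with Lipschitz constant $\cot(\delta-\eta)$. If $d\geq3$, take $h_j=h$ and $k_j=D_dh$ from (b).

If $d=2$, the graph is piecewise linear, with inclinations $\pm(\pi/2-\delta+\eta)$. Let $\Phi$ be a conformal map of the upper half plane onto $D_j$ that fixes $\infty$. By the Schwarz--Christoffel formula, $\arg\Phi'$ is a bounded harmonic function whose boundary values are these inclinations. Thus
\begin{equation}\label{arg}
|\arg\Phi'|\leq\pi/2-\delta+\eta .
\end{equation}

\textbf{Case 2. $\delta=0$ and $d=2$.} Let $\ell_1,\dots,\ell_n\subset\Omega^c$ be the rays issuing from the points of $E_j$. Put $T_1=\ell_1$. Form $T_k$ by adding to $T_{k-1}$ the part of $\ell_k$ up to its first point in $T_{k-1}$, or all of $\ell_k$ if there is no such point. Then $T_n\cup\{\infty\}$ is a finite tree, so $D_j=\bR^2\setminus T_n$ is a simply connected polygonal domain. Every edge is within angle $\eta$ of the vertical, and exactly one edge descends from each finite vertex.

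Let $\Phi$ map the upper half plane conformally onto $D_j$, sending $\infty$ to the prime end in the upward direction. By the Schwarz--Christoffel formula, $\arg\Phi'$ is bounded. Its boundary values record the direction of $\partial D_j$, traversed with $D_j$ on the left. The traversal starts upward, and it turns as follows.
\begin{itemize}
\item It changes from upward to downward only at a tip, since only one edge descends from a vertex. There it turns by $-\pi$.
\item It changes from downward to upward at the bottom of a gap between two neighbouring edges, which may be at infinity. There it turns by an angle within $2\eta$ of $+\pi$.
\item At every other vertex it turns by at most $2\eta$.
\end{itemize}
By induction along the boundary, $\arg\Phi'$ is within $\eta$ of $\pi/2$ on upward edges, and within $\eta$ of $-\pi/2$ on downward edges. So \eqref{arg} holds again.

In both planar cases put $F=\Phi^{-1}$, $h_j=\operatorname{Im}F$ and $k_j=\operatorname{Re}\big((F')^q\big)$. By \eqref{arg} and the choice of $\eta$, $k_j\simeq|F'|^q$. By Koebe's theorem, $|F'|\simeq h_j/\rho_j$.
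\end{proof}

\begin{proof}[Proof of Theorem~\ref{cone}]
By (a), the weight $1$ is admissible. By duality, it then suffices to treat $-t_\delta(p)<\theta<0$.

\textbf{Step 1. $R=\infty$.} In this step $\Omega$ need not be connected. Take $\beta$ and $s$ from (a), take $q$ and the other objects from Lemma~\ref{geom}, and put $a=\min\{q,p-1\}$.

The supremum of $a+\beta(p-1-a)$ over the permitted $q$ and $\beta$ is $t_\delta(p)$. For $d=2$ this uses the identity $\pi/(\pi-2\delta)=\lambda_\delta/(1-\lambda_\delta)$. So we can choose $q$, $\beta$ and $\sigma\in(0,1)$ with
$$
\theta=-\sigma\big(a+\beta(p-1-a)\big).
$$
Geometric means of positive superharmonic functions are superharmonic. Hence
$$
\psi_1=k_j^{a/q}\qquad\text{and}\qquad\psi_2=h_j^{a/(p-1)}s^{1-a/(p-1)}
$$
are superharmonic in $\Omega$. They satisfy
$$
\big(\psi_1\psi_2^{1-p}\big)^\sigma\simeq w_j:=(\rho/\rho_j)^{\sigma a}\rho^\theta\leq\rho^\theta .
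$$
By Corollary~\ref{suff}, $K$ is bounded on $X_p(w_j)$, uniformly in $j$ and $E$. Since $\min_j\rho_j\leq d(\cdot,E)$, summing over $j$ gives
$$
\int_\Omega(Kf)^p\Big(\frac{\rho}{d(\cdot,E)}\Big)^{\sigma a}\rho^\theta\dd m\leq NJ\int_\Omega f^p\rho^\theta\dd m,\qquad f\geq0 .
$$
Let $E$ increase to a dense subset of $\partial\Omega$. By monotone convergence, $K$ is bounded on $X_p(\rho^\theta)$.

\textbf{Step 2. $\Omega$ bounded and $R<\infty$.} Let $f\in X_p(\rho^\theta)\subset X_p(1)$ and $u=Kf$. Then $u\in W^2_{p,-2}(\Omega,1)$, with norm at most $N\|f\|_{X_p(\rho^\theta)}$.

Fix $\xi\in\partial\Omega$. Extend the exterior cones with vertices in $\partial\Omega\cap B(\xi,R/2)$ to infinite cones, and let $\Omega'$ be the complement of the closure of their union. By compactness, this closure is again a union of cones of half-aperture $\delta$. The cones are convex, so $\Omega'$ has the exterior $(\delta,\infty)$-cone condition. Inside $B(\xi,R/2)$, the set $\Omega'$ contains $\Omega$ and misses $\partial\Omega$. In particular, $d(\cdot,\partial\Omega')=\rho$ on $\Omega\cap B(\xi,R/4)$.

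Let $\zeta\in C_c^\infty(B(\xi,R/4))$. Then $v=\zeta u1_\Omega$ belongs to $W^2_{p,-2}(\Omega',1)$, and in $\Omega$,
$$
\rho^2\Delta v=-\zeta f+\rho\,\big(2\nabla\zeta\cdot\rho\nabla u+\rho u\Delta\zeta\big).
$$
Since $\theta+p>0$, the norm of the right side in $X_p(\rho^\theta)$ is at most $N\|f\|_{X_p(\rho^\theta)}$. Proposition~\ref{pois}, for the weight $1$ on $\Omega'$, gives $v=-G_{\Omega'}\Delta v$. Step 1 now gives $\|\zeta u\|_{X_p(\rho^\theta)}\lesssim\|f\|_{X_p(\rho^\theta)}$.

Finitely many such functions $\zeta$ form a partition of unity near $\partial\Omega$, and $\rho^\theta\simeq1$ on the rest of $\Omega$. So $K$ is bounded on $X_p(\rho^\theta)$.

\textbf{Step 3. Optimality.} Let $k=\min\{d,3\}$, let $\Gamma\subset\bR^k$ be the closed cone of half-aperture $\delta$, and put $\Omega=(\bR^k\setminus\Gamma)\times\bR^{d-k}$. This domain has the exterior $(\delta,\infty)$-cone condition. Let $H$ be the positive harmonic function on $\bR^k\setminus\Gamma$ that is homogeneous of degree $\mu>0$ and vanishes on the boundary.

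For a small ball $B\subset\Omega$, the boundary Harnack principle gives $K1_B\simeq H$ near the origin. (If $\delta=0$, apply it after the square root map.) So if $\rho^\theta$ is admissible, then $H^p\rho^{\theta-2}$ is integrable near the origin. In polar coordinates on $\bR^k$, this means that
$$
\theta>1-p\qquad\text{and}\qquad\theta>2-k-\mu p .
$$
If $d=2$, then $\mu=\lambda_\delta$, and these conditions say that $\theta>-t_\delta(p)$. If $d\geq3$, then $t_\delta(p)=p-1$ for $p\leq2$, and $\mu\to0$ as $\delta\to0$ \cite[Proposition 6.3]{S}. This proves the assertions about lower endpoints. Those about upper endpoints follow by duality.
\end{proof}

\subsection{Simply connected planar domains}\label{secsc}

Put $\beta(\tau)=\tau^2/4$ for $0\leq\tau\leq2$, and $\beta(\tau)=\tau-1$ for $\tau\geq2$. We use the main estimate of \cite{BIPS}, in the uniform form given in \cite[Lemma 6.1]{WZ}. For every univalent function $\Phi$ on the unit disc $\mathbb D$ and every $\epsilon>0$,
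\begin{equation}\label{ims}
\int_0^{2\pi}\Big|\frac{\Phi'(re^{i\vartheta})}{\Phi'(0)}\Big|^{-\tau}\dd\vartheta\leq N(\tau,\epsilon)(1-r)^{-\beta(\tau)-\epsilon},\qquad0<r<1 .
\end{equation}
It is stated there for bounded $\Phi$, and the general case follows by dilation.

\begin{proof}[Proof of Corollary~\ref{sc}]
Simply connected domains admit \eqref{hardy} \cite{A}. Let $\Phi:\mathbb D\to\Omega$ be conformal with $\Phi(0)=z$. By Koebe's theorem, $\rho(\Phi(\zeta))\simeq(1-|\zeta|)|\Phi'(\zeta)|$. By the Schwarz lemma, $\Phi^{-1}(B_z)\subset\frac12\mathbb D$, and on this disc $|\Phi'|\simeq\rho(z)$. Conformal invariance of the Green function now gives $g_z(\Phi(\zeta))\lesssim1-|\zeta|$. Therefore
$$
\int_{\Omega_z}g_z^p\Big(\frac{\rho(z)}\rho\Big)^\tau\dd m\lesssim\int_{\mathbb D}(1-|\zeta|)^{p-2-\tau}\Big|\frac{\Phi'(\zeta)}{\Phi'(0)}\Big|^{-\tau}\dd A(\zeta).
$$
By \eqref{ims}, this is bounded uniformly in $z$ when $\tau\geq0$ and $\tau+\beta(\tau)<p-1$, that is, when $0\leq\tau<t(p)$. So $\tau_\Omega(p)\geq t(p)$, and Theorem~\ref{power} applies. Optimality follows from Step 3 of the preceding proof with $\delta=0$.
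\end{proof}

\end{document}
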